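# A Kummer-function expansion of the Hahn and discrete Chebyshev polynomials, uniform in the degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan and Wong expanded the discrete Chebyshev polynomial $t_n(x,N+1)$ in Kummer functions for real $x$ and $n/N$ in a compact subset of $(0,1)$. We prove a single complete expansion of this type for all Hahn polynomials with fixed parameters. It holds uniformly for complex $x$ whenever $\min(n,N-n)\to\infty$, with no condition on $n/N$. We compute the first correction and show that the expansion parameter is the correct one at both ends of the range of degrees. We also find the precise asymptotics of the exponentially small distances between the extreme zeros and the nodes.

## 1. Introduction and results

Fix $\alpha,\beta>-1$ and put
$$v(x)=\frac{\Gamma(N-x+\beta+1)}{\Gamma(N-x+1)},\qquad w(x)=\frac{\Gamma(x+\alpha+1)}{\Gamma(x+1)}\,v(x).$$
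For $1\le n\le N$, let $q$ be the orthonormal polynomial of degree $n$ for the weights $w(0),\dots,w(N)$, with $q(0)>0$. It is a positive multiple of the Hahn polynomial $Q_n(x;\alpha,\beta,N)$. For $\alpha=\beta=0$,
$$t_n(x,N+1)=(-1)^n\Big(\frac{(N+n+1)!}{(2n+1)(N-n)!}\Big)^{1/2}q(x).$$

### Previous results

- Pan and Wong [1] gave a complete Kummer-type expansion for $\alpha=\beta=0$, real $x$, and $n/N$ in a compact subset of $(0,1)$.
- In [2] they treated $n/N\to0$, again for $\alpha=\beta=0$ and real $x$. There are nine cases, according to the sizes of $x$ and $xN/n^2$, using Kummer, Airy or Bessel functions or the defining series. The Kummer expansion there needs $xN/n^2$ small and runs in powers of $N/n^2$. For $n/N\to1$ they state that the expansions are similar to those for a fixed ratio.
- Lin and Wong [3,4] obtained leading-order formulas for complex $x$ and fixed $\alpha,\beta$, with $n/N$ a constant in $(0,1)$.
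- Sharapudinov [5] treated $n=O(\sqrt N)$ in terms of Jacobi polynomials.
- Baik, Kriecherbauer, McLaughlin and Miller [6] treated general weights with $n/N\to c\in(0,1)$, including Hahn weights with $\alpha,\beta$ proportional to $N$.

Both [1] and [6] give exponentially small upper bounds for the distance from the extreme zeros to the nodes.

### Notation

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\alpha$, $\beta$ and the order of expansion. Put
$$L=N+1+\tfrac{\alpha+\beta}2,\quad \nu=n+\tfrac{\alpha+\beta+1}2,\quad b=\frac\nu L,\quad \sigma=\sqrt{1-b^2}.$$
The large parameter is
$$\Lambda=\nu\sigma^2\asymp\min(n,N-n+1).$$
Put also
$$\kappa=x+\tfrac{\alpha+1}2,\quad a=\frac\kappa L,\quad \Delta=(1-2a)^2-\sigma^2,\quad a_\pm=\frac{1\pm\sigma}2,\quad d=\sigma+|a-\tfrac12|.$$
Let $D=\sqrt\Delta$ be holomorphic off $[a_-,a_+]$, with $D\sim1-2a$ at infinity.

A tilde denotes the exchange of $\alpha$ and $\beta$. We have $q(x)=(-1)^n\tilde q(N-x)$, and this reflection sends $a$ to $1-a$. So it suffices to treat $\operatorname{Re}a\le\frac12$.

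For $a<0$ define $\eta(a)>0$ by
$$\int_0^{\sqrt\eta}\sqrt{s^2-4a}\,ds=G(a):=\int_0^b\operatorname{arccosh}\frac{1-2a}{\sqrt{1-s^2}}\,ds. \tag{1}$$
By Lemma 2 below, $\eta$ and $\rho=((\eta-4a)/\Delta)^{1/4}$ continue to zero-free holomorphic functions on $\operatorname{Re}a\le\frac12$, positive on the real axis. The approximant is
$$m(x,r)=r^{\alpha+1/2}e^{-r^2/2}\,\frac{M(-x,\alpha+1,r^2)}{\Gamma(\alpha+1)},$$
where $M$ is Kummer's function.

### New results

**Theorem 1.** For large $\Lambda$ there are functions $A,B$, holomorphic on $\operatorname{Re}a\le\frac12$, such that
$$\sqrt{v(x)}\,q(x)=\sqrt2\,L^{-1/4}\Big[\rho A\,m(x,r)+\frac{B}{\rho\sqrt L}\,\partial_rm(x,r)\Big]_{r=\sqrt{L\eta(a)}}. \tag{2}$$
For every $J\ge1$ and $\Lambda\ge\Lambda_0(\alpha,\beta,J)$, uniformly in $n$, $N$ and the whole half-plane,
$$A=\sum_{j<J}\frac{A_{2j}}{L^{2j}}+O(\Lambda^{-2J}),\qquad B=\sum_{j<J}\frac{B_{2j+1}}{L^{2j+1}}+O\Big(\frac{\Lambda^{-2J-1}}d\Big).$$
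The coefficients depend only on $a,b,\alpha,\beta$, are holomorphic in $a$, and satisfy
$$|A_l|L^{-l}\lesssim\Lambda^{-l},\qquad d\,|B_l|L^{-l}\lesssim\Lambda^{-l}.$$
They are given recursively in §5. In particular $A_0=1$ and, with $\tau=\sqrt\eta/(\rho^2D)$,
$$B_1=\frac{(3-12\alpha^2)\tau^{-1}+6\tau-5\tau^3}{96\,aD}+\frac{1-2a}{24}\Big(\frac{5b}{\Delta^2}-\frac1{b\sigma^2\Delta}\Big)+\frac1{24b}\Big(\frac{3\alpha^2-1}a-\frac{3\beta^2-1}{1-a}\Big). \tag{3}$$

Since $M(x+1,1,-z)=e^{-z}M(-x,1,z)$, this is an expansion of the type in [1], and $\Lambda\asymp N$ in the range of [1]. As $n\to\infty$, it replaces all nine cases of [2] by one formula.

Replacing the bracket in (2) by $\rho m$ gives an error $O(\mathcal E/\Lambda)$, where
$$\mathcal E=|\rho m|+\frac{|\partial_rm|}{d|\rho|\sqrt L}.$$
In §6 we show that this order is attained both as $n/N\to0$ and as $n/N\to1$. In particular, the error is not uniformly $O(\mathcal E/N)$ as $n/N\to1$. We make no claim when $n$ or $N-n$ stays bounded.

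For $0\le a\le a_-$ put $\vartheta(a)=\int_a^{a_-}2\operatorname{artanh}(D(s)/b)\,ds$.

**Theorem 2.** Let $x_0<x_1<\dots$ be the zeros of $q$. Let $k\ge0$ be an integer with $\kappa=k+\frac{\alpha+1}2<La_-$, and put $\Xi=L\vartheta(\kappa/L)$. If $\Lambda$ and $\Xi$ exceed a constant depending only on $\alpha,\beta$, then
$$x_k-k=\frac{\kappa^{2\kappa}e^{-2\kappa}}{k!\,\Gamma(k+\alpha+1)}\,e^{-2\Xi}\,\Big(1+O\big(\Xi^{-1}+\Lambda^{-1}\big)\Big),$$
uniformly in $k,n,N$.

The largest zeros follow by reflection.

### Method

The Cauchy transform of $q$ has residues proportional to $q$ at the nodes, as in [6]. Kummer's two functions satisfy the same relation in the parameter $x$, for any holomorphic argument $r(x)$. This makes (2) exact, and asymptotic matching is needed only near the line $\operatorname{Re}a=\frac12$ and near infinity.

The division of the plane along a vertical line follows [3]. The principal-part recursion is as in [7]. The estimates in §3 use Olver's method [8], with the series in exponential form as in [9].

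## 2. The phase function

The function $G$ is holomorphic off $[0,\infty)$, and
$$G'=-\log\frac{D+b}{D-b},\qquad \operatorname{Re}G(1-a)=\operatorname{Re}G(a).$$
The difference $G-b\log(-a)$ is holomorphic and $O(b)$ on $|a-\frac12|\ge1$, including $\infty$. So we can fix an absolute constant $R\ge2$ such that, for $|a-\frac12|>R$ and $\operatorname{Re}a<\frac34$,
$$\operatorname{Re}G\ge b,\quad|\arg G|\le\tfrac\pi8,\quad|G|\le\tfrac{|a|}{10},\quad|\arg(-a)|\le\tfrac\pi2+\tfrac1{10}. \tag{4}$$

For a small absolute constant $\epsilon_0$, let
$$V=\{a:\ |\operatorname{Im}a|<3R,\ \ |\operatorname{Re}a-\tfrac12|<\epsilon_0(\sigma+|\operatorname{Im}a|)\}.$$
On $V$ we have $|\operatorname{Re}a-\frac12|<\frac14$ and $-\Delta=(\sigma^2+4(\operatorname{Im}a)^2)(1+O(\epsilon_0))$. The continuations of $D$ and $G$ to $V$ from the upper half-plane are $-i\sqrt{-\Delta}$ and $-i\Phi$, where
$$\Phi(a)=\frac{\pi b}2+\int_{1/2}^a2\arctan\frac b{\sqrt{-\Delta(s)}}\,ds,\qquad \Phi(a)+\Phi(1-a)=\pi b.$$

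The formula for $G'$, together with $G(0)>0$ and $\operatorname{Re}G(a_-)=0$, gives the boundary values from above:
$$G=\vartheta-i\pi a\ \text{ on }[0,a_-],\qquad G=-i\Phi,\ \ 0<\Phi\le\pi a\ \text{ on }[a_-,\tfrac12]. \tag{5}$$
Here $\Phi=\pi a$ only at $a_-$. For $t\ge0$,
$$G(\tfrac12+it)=g(t)-\tfrac{i\pi b}2,\qquad g(0)=0,\qquad 0<g'(t)=2\arctan\frac b{\sqrt{\sigma^2+4t^2}}<\pi b. \tag{6}$$

**Lemma 1.** If $\epsilon_0$ is small, then for $a\in V$ with $\operatorname{Im}a\ge0$ the numbers $G$, $G-i\pi a$ and $-(G+i\pi a)$ have arguments in $[-\frac{5\pi}8,\frac\pi8]$ and moduli $\gtrsim bd^2$.

*Proof.* At $a=\frac12+it$ all three lie in the closed fourth quadrant, by (6). Their moduli are $\gtrsim b$, $\gtrsim1$ and $\gtrsim d^2$ respectively. For the last one, note that
$$-(G+i\pi a)=\pi t-g-\tfrac{i\pi}2(1-b),\qquad \pi-g'\ge2\arctan2t,\qquad 1-b\ge\sigma^2/2.$$
On $V$ we have $|\Phi'|\lesssim b$ and $|\Phi'-\pi|\lesssim d$. A horizontal move inside $V$ therefore changes the three numbers by $O(\epsilon_0b)$, $O(\epsilon_0)$ and $O(\epsilon_0d^2)$. ∎

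Let $h(y)=2\int_0^y\sqrt{1+s^2}\,ds$ on the plane slit along $\pm i[1,\infty)$. By the Schwarz–Christoffel formula, $h$ maps $\operatorname{Re}y>0$ conformally onto the complement of the half-strip
$$\Sigma=\{\operatorname{Re}\zeta\le0,\ |\operatorname{Im}\zeta|\le\pi/2\},$$
with $h(\pm i)=\pm i\pi/2$. Call the inverse $Y_0$. By reflection, its restriction to $\operatorname{Re}\zeta>0$ extends to an odd holomorphic function $Y$ off $\pm i[\pi/2,\infty)$.

We cover the sphere by
$$\Omega_0=\{|a-\tfrac12|>R\}\cup\{\infty\},\qquad\Omega_1=\{\operatorname{Re}a<\tfrac12\}\cup V,\qquad\Omega_2=1-\Omega_1.$$
Note that $\Omega_1\cap\Omega_2=V$.

**Lemma 2.** The functions $\eta$ and $(\eta-4a)/\Delta$ continue holomorphically and without zeros to $\Omega_1$, and across the whole line $\operatorname{Re}a=\frac12$. They are positive on the real axis.

*Proof.* Let $H=-G/(2a)$ on $\mathcal Q=\{\operatorname{Re}a<\frac12,\ \operatorname{Im}a>0\}$. It extends continuously to the closure in the sphere, with $H(0)=\infty$ and $H(\infty)=0$. We have $H>0$ for $a<0$, and
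$$H(\tfrac12+it)=\frac{\pi bt-g+i(\pi b/2+2tg)}{1+4t^2}.$$
By (5) and (6), $H(\partial\mathcal Q)$ avoids the connected open set $\mathcal O=\{\operatorname{Im}\zeta<0\}\cup\operatorname{int}\Sigma$. Hence $H(\mathcal Q)\cap\mathcal O$ is open and closed in $\mathcal O$. It omits $-is$ for large $s$, since $H$ is large only near $0$, where $H\sim-G(0)/(2a)$. So it is empty. As $H$ is an open map, $H(\mathcal Q)$ avoids $\Sigma$.

Thus $\eta=-4aY_0(H)^2$ is holomorphic and zero-free in $\mathcal Q$, and it agrees with (1) for $a<0$. By (5), its boundary values on $(0,\frac12]$ are positive. Since $h(y)\sim y^2$ at infinity, $\eta\to2G(0)>0$ as $a\to0$. Schwarz reflection extends $\eta$ to $\operatorname{Re}a<\frac12$.

With $y=Y_0(H)$, the function $\eta-4a=-4a(1+y^2)$ vanishes only at $a_-$. This zero is simple, because $|y-i|^{3/2}\asymp|H-i\pi/2|\asymp|a-a_-|^{3/2}$ near $a_-$, for each fixed $b$.

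Finally, $\operatorname{Re}H>0$ at $\frac12+it$ for $t>0$, so $\eta$ continues across these points and their conjugates. By Lemma 1, the line $G+e^{i\pi/4}\mathbb R$ separates $0$ from $-i\pi a$ when $a\in V$ and $\operatorname{Im}a\ge0$. Hence $i\Phi/(2a)$ avoids $\{0\}\cup\pm i[\pi/2,\infty)$ on $V$, and $-4aY(i\Phi/2a)^2$ is the required continuation to $V$. ∎

## 3. Kummer functions

Let $U$ be Kummer's second function. Put $\Gamma_\pm(\lambda)=\Gamma(\lambda+\frac{1\pm\alpha}2)$, $\omega=e^{i\pi(2\alpha+1)/4}$, and
$$K(\lambda;r)=r^{\alpha+1/2}e^{-r^2/2}U(\lambda+\tfrac{1+\alpha}2,\alpha+1,r^2),$$
$$\hat K(\lambda;r)=\Big(\frac{\Gamma_+(\lambda)\Gamma_-(\lambda)}{2\pi}\Big)^{1/2}K(\lambda;r),\qquad u(x,r)=\Gamma(-x)K(-\kappa;r).$$
The function $K$ solves
$$f''=\big(r^2+4\lambda+(\alpha^2-\tfrac14)r^{-2}\big)f, \tag{7}$$
and $m,u$ solve it with $\lambda=-\kappa$. The formulas [10, 13.2.7, 13.2.12, 13.2.34, 13.2.41] become
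$$m\,\partial_ru-u\,\partial_rm=-2,\qquad\operatorname*{Res}_{x=k}u=-\frac{\Gamma(k+\alpha+1)}{k!}\,m(k,r)\quad(k=0,1,\dots), \tag{8}$$
$$\frac{2\pi m}{\Gamma_-(-\kappa)}=K(-\kappa;e^{-i\pi}r)+ie^{i\pi\alpha}K(-\kappa;r), \tag{9}$$
$$u+\pi(\cot\pi x\mp i)\frac{\Gamma(x+\alpha+1)}{\Gamma(x+1)}\,m=\mp i\omega^{\pm1}\Gamma(x+\alpha+1)K(\kappa;e^{\pm i\pi/2}r). \tag{10}$$

### Formal solutions

In (7) put
$$r=2\sqrt\lambda\,y,\qquad p=2\sqrt\lambda\sqrt{1+y^2},\qquad\xi=2\lambda h(y),\qquad\tau=r/p.$$
Then $d\xi=p\,dr$ and $\partial_\xi=(4\lambda)^{-1}(1-\tau^2)^2\partial_\tau$. The function $F=p^{1/2}f$ satisfies $F_{\xi\xi}=(1+\varphi)F$, where
$$\varphi=\frac{(1-\tau^2)^2}{16\lambda^2}\Big(\frac{\alpha^2-1/4}{\tau^2}+\frac12-\frac{5\tau^2}4\Big).$$

Solve $P^2=1+\varphi-P^{1/2}(P^{-1/2})_{\xi\xi}$ recursively by a formal series $P=1+\sum_{j\ge1}P_j\lambda^{-2j}$. Each $P_j$ is $(1-\tau^2)^2$ times an even Laurent polynomial in $\tau$. Taking the primitive that is odd in $\tau$, define
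$$S(\tau,\lambda)=P^{-1/2}\exp\int(P-1)\,d\xi=\sum_{j\ge0}\frac{s_j(\tau)}{\lambda^j},\qquad S^\sharp=S+\partial_\xi S-\frac{\tau(1-\tau^2)}{8\lambda}S.$$

By induction, the $j$th coefficients of $S$ and $S^\sharp$ are Laurent polynomials of parity $(-1)^j$ with exponents in $[-j,3j]$. In particular $s_0=1$ and
$$s_1=\big((3-12\alpha^2)\tau^{-1}+6\tau-5\tau^3\big)/96.$$
The series $p^{-1/2}e^{\pm\xi}S(\pm\tau,\lambda)$ formally solve (7). Their $r$-derivatives are $\pm p^{1/2}e^{\pm\xi}S^\sharp(\pm\tau,\lambda)$, and their Wronskian is $-2$.

### Error bounds

Let $T\ge1$. We write $f\approx\sum_lf_l$ if, for all $l$ and $J$,
$$|f_l|\lesssim T^{-l},\qquad \Big|f-\sum_{l<J}f_l\Big|\lesssim T^{-J}.$$

Call a path from $y$ to $\infty$ in the slit plane, edges allowed, *admissible* if:

- it ends in $|\arg y|\le\pi/2$, with $\arg r^2\to\psi\in[-\frac\pi4,\frac\pi4]$;
- its $\xi$-image is the ray $\xi+se^{i\psi}$, $s\ge0$, and
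$$|\xi+se^{i\psi}-\zeta|\gtrsim T+|s|\qquad\text{for }\zeta\in\{0,\pm i\pi\lambda\}. \tag{11}$$

Call the line $\xi+e^{i\psi}\mathbb R$ *good* if $|\psi|\le\frac\pi4$, $|\psi-\arg\lambda|<\frac\pi2$, it crosses the segment $(-i\pi\lambda,i\pi\lambda)$, and (11) holds for all real $s$.

Lift a good line by $Y(\cdot/2\lambda)$, continuing $\arg y$ from the forward end. The forward half of the lift is admissible for $y$. If $\pm\operatorname{Im}(\xi e^{-i\psi})>0$, the lift crosses the half-axis $\pm i(0,\infty)$. Its backward half, multiplied by $e^{\mp i\pi}$, is then admissible for $e^{\mp i\pi}y$. This rotation changes the signs of $\xi$ and $\tau$ and preserves $p$.

**Lemma 3.** Suppose there is an admissible path from $y$.

(a) We have
$$K=e^\lambda\lambda^{-\lambda}p^{-1/2}e^{-\xi}(1+O(1/T)),\qquad\partial_rK=-e^\lambda\lambda^{-\lambda}p^{1/2}e^{-\xi}(1+O(1/T)).$$

(b) If also $T$ is large, $|\lambda|\gtrsim T$ and $|\arg\lambda|\le2\pi/3$, then
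$$p^{1/2}e^\xi\hat K\approx S(-\tau,\lambda),\qquad-p^{-1/2}e^\xi\partial_r\hat K\approx S^\sharp(-\tau,\lambda).$$

*Proof.* Let $\mu$ be the distance from $h(y)$ to $\{0,\pm i\pi/2\}$. The behaviour of $h$ at $0,\pm i,\infty$ gives $|\tau|^3+|\tau|^{-1}\lesssim1+\mu^{-1}$, and $|1-\tau^2|\lesssim\mu^{-1}$ when $\mu\ge1$. Along the path, $|\lambda|\mu\gtrsim T+s$. Hence $|\varphi|\lesssim(T+s)^{-2}$.

A Laurent polynomial $f_j$ with exponents in $[-j,3j]$, $j\ge1$, satisfies $|(1-\tau^2)^2f_j'|\lesssim\mu^{-2}+\mu^{-j-1}$. So the variation of $f_j\lambda^{-j}$ along the path is $O(T^{-j})$, provided $j=1$ or $|\lambda|\gtrsim T$. In the latter case $|f_j\lambda^{-j}|\lesssim T^{-j}$ as well.

Write $S(-\tau,\lambda)/S(-1,\lambda)=\sum f_j\lambda^{-j}$. Then $p^{-1/2}e^{-\xi}(\sum_{j<J}f_j\lambda^{-j}+\varepsilon)$ solves (7) if, along the ray,
$$\varepsilon(\xi)=\tfrac12\int_\xi^\infty\big(1-e^{2(\xi-\zeta)}\big)\big(\varphi\varepsilon-2\lambda^{-J}\partial_\zeta f_J\big)\,d\zeta.$$
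The kernel and its $\xi$-derivative are bounded. Iteration gives a solution with $|\varepsilon|+|\partial_\xi\varepsilon|\lesssim T^{-J}$ and $\varepsilon\to0$ at infinity.

At the end of the path, $K\sim r^{-2\lambda-1/2}e^{-r^2/2}$ and
$$\xi=\tfrac12r^2+2\lambda\log r+\lambda-\lambda\log\lambda+o(1).$$
So the recessive solution just constructed is $e^{-\lambda}\lambda^\lambda K$. The case $J=1$ gives (a).

Stirling's series now gives (b) up to a factor $\ell(\lambda)=1+O(1/\lambda)$, a formal series whose coefficients depend only on $\alpha$. To identify it, take $T=\lambda\to+\infty$ and the good line $i\lambda+\mathbb R$. By (8) and (9), the Wronskian of $\hat K(\lambda;e^{-i\pi}r)$ and $\hat K(\lambda;r)$ is exactly $-2$. The expansions give $-2\ell^2$. Hence $\ell=1$. ∎

## 4. The exact representation and the matching

Let
$$C(x)=\sum_{k=0}^N\frac{w(k)q(k)}{k-x},\qquad\gamma=\sqrt{2/L}.$$
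For large $N$, $v$ is holomorphic and zero-free on $\Omega_1$. Define the row vector $X_1=(A,B)$ on $\Omega_1$ by
$$v^{1/2}q=\gamma\,\mathcal Am,\qquad v^{-1/2}C=\gamma\,\mathcal Au, \tag{12}$$
where
$$\mathcal Af=\big[A\rho L^{1/4}f+B\rho^{-1}L^{-1/4}\partial_rf\big]_{r=\sqrt{L\eta}}.$$
The first equation is (2).

By (8), this linear system has a nonzero constant determinant. Up to zero-free factors, $A$ and $B$ are
$$v^{1/2}q\,\partial_ru-v^{-1/2}C\,\partial_rm\qquad\text{and}\qquad v^{1/2}q\,u-v^{-1/2}C\,m.$$
Since $\operatorname{Res}_{x=k}C=-w(k)q(k)$, the residues cancel by (8). **Thus $X_1$ is holomorphic on $\Omega_1$.** Put $I_-=\operatorname{diag}(1,-1)$, and define $X_2(a)=\tilde X_1(1-a)I_-$ on $\Omega_2$.

### The vector at infinity

Recall from [10, §5.11(iii)] that
$$\Gamma_+(\zeta)/\Gamma_-(\zeta)\sim\zeta^\alpha\,\Pi_\alpha(\zeta)\qquad(|\arg\zeta|\le 2\pi/3),$$
where $\Pi_\alpha=1+\cdots$ is a series in $\zeta^{-2}$. Fix an order $J$, let $\Pi^J_\alpha$ be the truncation after order $J$, and put
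$$W=L^{\alpha+\beta}(-a)^\alpha(1-a)^\beta\,\Pi_\alpha^J(La)\,\Pi_\beta^J(L-La),$$
$$F_+=\gamma^{-1}(2\pi W)^{1/2}q\,D^{1/2}e^{-LG},\qquad F_-=\gamma^{-1}(2\pi W)^{-1/2}C\,D^{1/2}e^{LG}.$$

Orthogonality gives $qC=\sum w(k)q(k)^2/(k-x)\sim-1/x$. The powers of $-a$ in $F_\pm$ therefore cancel, by the definition of $\nu$. So $F_\pm$ are holomorphic on $\Omega_0$, and
$$F_\pm(\infty)>0,\qquad F_+(\infty)F_-(\infty)=1. \tag{13}$$

Define $X_0=(A^0,B^0)$ by $F_\pm=A^0\pm DB^0$. The functions $\tilde F_\pm(1-a)$ and $F_\pm(a)$ have equal moduli and are positive at $\infty$, so they coincide. As $D(1-a)=-D(a)$ on $\Omega_0$,
$$X_0(a)=\tilde X_0(1-a)I_-. \tag{14}$$

### The formal transition matrices

Let subscripts $e,o$ denote the even and odd parts in $\lambda$. Evaluating at $\lambda=-La$ and $\tau=\sqrt\eta/(\rho^2D)$, put
$$\mathbf S_1=\begin{pmatrix}S_e&S_o/D\\ DS^\sharp_o&S^\sharp_e\end{pmatrix},\qquad\mathbf S_2(a)=I_-\tilde{\mathbf S}_1(1-a)I_-,\qquad\mathbf S_0=I.$$
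These are formal series in $1/L$ with leading term $I$. Their diagonal entries are even in $1/L$, and the other entries are odd.

By parity in $\tau$, they do not depend on the branch of $D$. By Lemma 2, the coefficients of $\mathbf S_1$ are meromorphic on $\Omega_1$, with poles only at $0$ and $a_-$.

From now on, put
$$T=\nu\min(d,1)^2\ge\Lambda,\qquad\|(A,B)\|=|A|+d\,|B|.$$
Matrices act on the right and carry the induced norm. Note that $|D|\asymp d$ on $\Omega_0$ and on $V$.

**Lemma 4.** On $\Omega_j\cap\Omega_k$, $j\ne k$, we have $X_j=X_kM_{kj}$, where $M_{kj}\approx\mathbf S_k\mathbf S_j^{-1}$ up to the fixed order $J$.

*Proof.* **The outer overlap.** We show that $X_0=X_1M$ with $M\approx\mathbf S_1$ on $\Omega_0\cap\Omega_1$. By conjugation we may assume $\operatorname{Im}a\ge0$.

Take $\lambda=-\kappa$. By continuation from the negative axis, $r=\sqrt{L\eta}$ corresponds to $y=Y(-G/2a)$, with
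$$\xi=LG,\qquad p=L^{1/2}\rho^2D.$$
By (4), the line with $\psi=-\pi/4$ is good for $T=\nu$, and $\operatorname{Im}(\xi e^{-i\psi})>0$. So Lemma 3(b) applies at $r$ and at $e^{-i\pi}r$.

We have $W=v\,\Gamma_+(\lambda)\Gamma_-(\lambda)^{-1}(1+O(L^{-J}))$. By (9) and (12), up to factors $1+O(L^{-J})$,
$$F_+=D^{1/2}e^{-\xi}\mathcal A\big[\hat K(\lambda;e^{-i\pi}r)+ie^{i\pi\alpha}\hat K(\lambda;r)\big],\qquad F_-=D^{1/2}e^{\xi}\mathcal A\hat K(\lambda;r).$$
The second term in $F_+$ carries the factor $e^{-2\xi}=O(e^{-2\nu})$. Hence the coefficients of $A$ and $DB$ in $F_\pm$ have the expansions displayed in
$$A\,S(\pm\tau,-\kappa)\pm DB\,S^\sharp(\pm\tau,-\kappa). \tag{15}$$
This says $X_0=X_1M$ with $M\approx\mathbf S_1$. By (14), the corresponding statement holds on $\Omega_0\cap\Omega_2$.

**The overlap $V$.** Here we use $D=-i\sqrt{-\Delta}$. The functions
$$C_\pm=C+\pi(\cot\pi x\mp i)\,wq$$
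are holomorphic on $V$. Put
$$E_\pm=\pm i\omega^{\mp1}\gamma^{-1}(2\pi w)^{-1/2}C_\pm\,(-\Delta)^{1/4}e^{\pm iL\Phi},$$
and define $X_V=(A^V,B^V)$ by $E_\pm=A^V\pm DB^V$. By (10) and (12),
$$E_\pm=(-\Delta)^{1/4}e^{\pm iL\Phi}\,\mathcal A\hat K(\kappa;e^{\pm i\pi/2}r).$$

Since $X_V(\bar a)=\overline{X_V(a)}$, we may again assume $\operatorname{Im}a\ge0$. Apply §3 with $\lambda=\kappa$ at the point $e^{-i\pi/2}r$. By continuation from $a=\frac12$, the variables $\xi,p,\tau$ of §3 take the values
$$-iL\Phi,\qquad L^{1/2}\rho^2\sqrt{-\Delta},\qquad-\sqrt\eta/(\rho^2D).$$
By Lemma 1, the line with $\psi=\pi/4$ is good, and $\operatorname{Im}(\xi e^{-i\psi})<0$. So Lemma 3(b) applies at $e^{-i\pi/2}r$ and at $e^{i\pi/2}r$.

We have $S(-\tau,\kappa)=S(\tau,-\kappa)$, and likewise for $S^\sharp$. Therefore $E_\pm$ also has the expansion (15). That is, $X_V=X_1M$ with $M\approx\mathbf S_1$ on $V$.

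Finally,
$$\tilde C_\pm(N-x)=-(-1)^nC_\mp(x),\qquad L\Phi(1-a)=\pi\nu-L\Phi(a),\qquad(-1)^ne^{i\pi\nu}=\omega\tilde\omega.$$
These give $\tilde E_\pm(1-a)=E_\mp(a)$. On $V$ we have $D(1-a)=D(a)$, so $X_V(a)=\tilde X_V(1-a)I_-$. Thus also $X_V=X_2M'$ with $M'\approx\mathbf S_2$. All these matrices are invertible for large $\Lambda$, and the lemma follows. ∎

## 5. Proof of the expansion

The set $V$ pinches as $b\to1$. The next lemma shows that this causes no loss.

**Lemma 5.** Let $Z_j$ be holomorphic row vectors on $\Omega_j$, with $Z_0(\infty)=0$. Suppose that $\|Z_j-Z_k\|\le\varepsilon\Lambda/T$ on all overlaps. Then $\|Z_j\|\lesssim\varepsilon$ on $\Omega_j$.

*Proof.* Take a smooth partition of unity $\chi_j$ subordinate to the $\Omega_j$, with $\chi_0=1$ for $|a-\frac12|\ge2R$ and $|\nabla\chi_j|\lesssim1/d$. To obtain one, let $\chi_0$ be a fixed radial cutoff, and split $1-\chi_0$ by a fixed cutoff in the variable
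$$\frac{\operatorname{Re}a-1/2}{\epsilon_0\sqrt{\sigma^2+(\operatorname{Im}a)^2}}.$$

Put $Z=\sum\chi_jZ_j$. On $\Omega_k$ we have $\|Z-Z_k\|\le\varepsilon$ and $\bar\partial Z=\sum_j\bar\partial\chi_j\,(Z_j-Z_k)$. So $\bar\partial Z$ is supported in $|a-\frac12|\le2R$, and $\|\bar\partial Z\|\lesssim\varepsilon\sigma^2d^{-3}$.

Apply the Cauchy–Pompeiu formula and rescale by $a=\frac12+\sigma\zeta$. The two components of $Z(a)$ are bounded by constant multiples of
$$\varepsilon\iint\frac{d^2\zeta'}{(1+|\zeta'|)^3|\zeta-\zeta'|}\lesssim\varepsilon,\qquad\frac\varepsilon\sigma\iint\frac{d^2\zeta'}{(1+|\zeta'|)^4|\zeta-\zeta'|}\lesssim\frac\varepsilon{\sigma(1+|\zeta|)}=\frac\varepsilon d.$$
Hence $\|Z\|\lesssim\varepsilon$. ∎

### The coefficients

Write $\mathbf S_j=\sum_l\mathbf S_{j,l}L^{-l}$. We construct formal series $\hat X_j=\sum_lX_{j,l}L^{-l}$ with $\hat X_0=\hat X_j\mathbf S_j$, starting from $X_{j,0}=(1,0)$.

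For $l\ge1$ and $j=1,2$, put
$$H_{j,l}=\sum_{i=1}^lX_{j,l-i}\,\mathbf S_{j,i}.$$
Let $X_{0,l}$ be the sum of the principal parts of $H_{1,l}$ at $0,a_-$ and of $H_{2,l}$ at $a_+,1$. Then set
$$X_{j,l}=X_{0,l}-H_{j,l}\qquad(j=1,2). \tag{16}$$
Each $X_{j,l}$ is holomorphic on $\Omega_j$, and $X_{0,l}(\infty)=0$ for $l\ge1$. By induction, the first component of $\hat X_j$ is even in $1/L$ and the second is odd.

We claim that
$$\|X_{j,l}\|L^{-l}\lesssim\Lambda^{-l}\quad\text{on }\Omega_j. \tag{17}$$
On overlaps, $\hat X_j-\hat X_k=\hat X_k(\mathbf S_k\mathbf S_j^{-1}-I)$. If (17) holds below order $l$, then
$$\|X_{j,l}-X_{k,l}\|L^{-l}\lesssim\sum_{i=1}^l\Lambda^{i-l}T^{-i}\lesssim\Lambda^{-l}\,\frac\Lambda T.$$
Lemma 5 gives (17) at order $l$.

### The remainder

Let $c=A^0(\infty)$, which is positive by (13). Put
$$Z_j=X_j/c-\sum_{l<J}X_{j,l}L^{-l},\qquad\mathcal N=\max_j\sup_{\Omega_j}\|Z_j\|.$$
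Then $Z_0(\infty)=0$.

The number $\mathcal N$ is finite. Indeed, $\|X_0\|$ is bounded on $\Omega_0$, and $X_1,X_2$ are continuous on their respective closed halves of the disc $|a-\frac12|\le R$. Lemma 4 bounds them on the rest of $\Omega_1$ and $\Omega_2$.

By Lemma 4 and (17), on overlaps
$$Z_j-Z_k=Z_k(M_{kj}-I)+O(\Lambda^{1-J}/T).$$
Lemma 5 gives $\mathcal N\lesssim\mathcal N/\Lambda+\Lambda^{-J}$. Hence $\mathcal N\lesssim\Lambda^{-J}$ for large $\Lambda$.

### The normalization

By (13), $c=(1-\beta_*^2)^{-1/2}$, where $\beta_*=\lim_{a\to\infty}DB^0/c$. The estimate just proved expands $\beta_*$ in odd powers of $1/L$, with $l$th term $O(\Lambda^{-l})$ and remainder $O(\Lambda^{-J})$. So $c$ has an even expansion $\hat c=1+O(\Lambda^{-2})$ with the same bounds.

Define
$$\sum_l(A_l,B_l)L^{-l}=\hat c\,\hat X_1.$$
The order $J$ was arbitrary, and $X_1$ does not depend on it. This proves the expansions of Theorem 1 on $\Omega_1$. By Lemma 2 and (12), all the functions involved continue across $\operatorname{Re}a=\frac12$, and the estimates hold on that line by continuity. Only (3) remains.

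## 6. The first correction and sharpness

We have $H_{1,1}=(0,f)$, where $f=-s_1(\tau)/(aD)$. At $a=0$ we have $\tau=1$ and $D=b$. So the principal part of $f$ there is $(3\alpha^2-1)/(24ab)$.

For $a$ just below $a_-$, formula (5) and the relation $d\xi=4\lambda(1-\tau^2)^{-2}d\tau$ give
$$\vartheta=4a\int_\tau^\infty\frac{ds}{(s^2-1)^2}=\frac{4a}{3\tau^3}\Big(1+\frac6{5\tau^2}+O(\tau^{-4})\Big).$$
Here and in the next two displays $b$ is fixed. It follows that $f=5/(72\vartheta D)+O(1)$. On the other hand, the definition of $\vartheta$ gives
$$\vartheta=\int_0^D\frac{s\operatorname{artanh}(s/b)}{\sqrt{\sigma^2+s^2}}\,ds=\frac{D^3}{3b\sigma}\Big(1+\Big(\frac1{5b^2}-\frac3{10\sigma^2}\Big)\Delta+O(\Delta^2)\Big).$$
Using $1-2a=\sigma+\Delta/(2\sigma)+O(\Delta^2)$, we obtain
$$f=\frac{1-2a}{24}\Big(\frac{5b}{\Delta^2}-\frac1{b\sigma^2\Delta}\Big)+O(1).$$

This rational function is odd under $a\mapsto1-a$. It therefore also gives the principal part at $a_+$ of $H_{2,1}=(0,-\tilde f(1-a))$. The principal part at $1$ is $-(3\beta^2-1)/(24b(1-a))$. Now (16) yields (3), and Theorem 1 is proved. ∎

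**Sharpness.** Take $\alpha=\beta=0$ and $a=\frac12$, so that $d=\sigma$. Then $\eta=2\sin^2\theta$, where $2\theta+\sin2\theta=\pi b$. Formula (3) gives
$$\sigma B_1=\frac{3\cot\theta-6\tan\theta-5\tan^3\theta}{48}.$$
Consequently
$$\Lambda\,\frac{d\,B_1}L=b\sigma^3B_1\longrightarrow\frac1{4\pi}\quad(b\to0),\qquad b\sigma^3B_1\longrightarrow-\frac5{18\pi}\quad(b\to1).$$
So $d|B|\asymp1/\Lambda$ when $\Lambda$ is large and $b$ is near $0$ or $1$.

For odd $n$ we have $q(N/2)=0$, so the bracket in (2) vanishes. The error of the leading approximation is then $|\rho m|$, and (2) gives $|\rho m|\asymp\mathcal E/\Lambda$. Here $\mathcal E\ne0$ because $m$ is a nontrivial solution of (7). This proves the sharpness claimed in §1.

## 7. Proof of Theorem 2

Let $x\ge0$ be real with $a<a_-$. Put $\Xi(x)=L\vartheta(a)$, $r=\sqrt{L\eta}$ and $p=\sqrt{r^2-4\kappa}>0$. Using (5), apply Lemma 3(a) twice, with $T=\Xi$.

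- For $K(-\kappa;r)$, take $\lambda=e^{-i\pi}\kappa$ and $y=ir/(2\sqrt\kappa)$ on the right edge of the slit. Then $\xi=\Xi-i\pi\kappa$, and the ray with $\psi=0$ is admissible.
- For $K(\kappa;e^{-i\pi/2}r)$, take $\lambda=\kappa$ and $y=-ir/(2\sqrt\kappa)$, again on the right edge. Then $\xi=-\Xi-i\pi\kappa$, and the ray with $\psi=-\pi/4$, lifted by $Y_0$, is admissible.

Up to factors $1+O(1/\Xi)$, this gives
$$K(-\kappa;r)=e^{-\kappa}\kappa^\kappa p^{-1/2}e^{-\Xi},\qquad K(\kappa;e^{-i\pi/2}r)=e^{i\pi(\kappa+1/4)}e^\kappa\kappa^{-\kappa}p^{-1/2}e^{\Xi}.$$
The $r$-derivatives have the extra factors $-p$ and $+p$ respectively.

Insert these in (10) with the lower signs, and then in (2). By Theorem 1, $A\pm DB=1+O(1/\Lambda)$. We find that $q(x)$ is a positive multiple of
$$e^{-i\pi x}\delta(x)(1+O(\varepsilon))-\frac{\sin\pi x}\pi(1+O(\varepsilon)), \tag{18}$$
where $\varepsilon=\Xi^{-1}+\Lambda^{-1}$ and
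$$\delta(x)=\frac{\kappa^{2\kappa}e^{-2\kappa-2\Xi(x)}}{\Gamma(x+1)\Gamma(x+\alpha+1)}.$$

We check that $\delta$ is almost constant on $[k,k+2\delta(k)]$. By Stirling's formula, $\delta e^{2\Xi}$ and its logarithmic derivative are bounded for $x\ge0$. Also
$$|\Xi'(x)|=\log\frac{(b+D)^2}{4a(1-a)}\le\log\frac{4a_-}a,$$
and $|\Xi'|$ is decreasing.

If $a\le a_-/2$, then $\vartheta(a)\gtrsim a_-$, because $D/b\ge\frac14$ on $[a_-/2,3a_-/4]$. In that case $a_-/a\lesssim\Xi$. Thus $|\Xi'(k)|\lesssim\Xi(k)$ in all cases.

So $\Xi$ changes by $O(\Xi e^{-2\Xi})$ on $[k,k+2\delta(k)]$. In particular this interval lies in the range $a<a_-$, and on it $\delta(x)=\delta(k)(1+O(\varepsilon))$.

By (18), for $0\le s\le2\delta(k)$ the real number $(-1)^kq(k+s)$ is a positive multiple of $\delta(k)-s+O(\varepsilon\delta(k))$. Hence $q$ has a zero at
$$k+\delta(k)(1+O(\varepsilon)).$$

Since $\Xi$ is decreasing, the same argument gives a zero in $(j,j+1)$ for each $0\le j\le k$. All zeros of $q$ lie in $(0,N)$, and there is a node strictly between any two of them [11, §3.41]. The zero just found is therefore $x_k$. ∎
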